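\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\rule[.5ex]{1.5em}{.4pt}}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Coxeter truncation polytopes beyond the $2$-perfect case]{Deformation spaces of Coxeter truncation polytopes beyond the $2$-perfect case}
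\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Lee and Marquis proved that the deformation space of an irreducible, large, $2$-perfect Coxeter truncation polytope of dimension $d\geq4$ is a finite union of open cells of dimension $e_+-d$, where $e_+$ counts the non-right dihedral angles. Such polytopes exist only for $d\leq9$.

We prove this cell decomposition under a weaker hypothesis, which has examples of every dimension and on every truncation polytope, and which always holds when there are at most $d+2$ facets. We then show that some hypothesis is needed. With $d+3$ facets, the deformation space can have the homotopy type of any finite complex, and no algorithm decides whether it is a union of cells. The cell decomposition already fails for a $3$-perfect $4$-polytope. Finally, the deformation space is a manifold of dimension $e_+-d$ for $d\leq5$ and for $4$-perfect polytopes, but in general it can be singular and of larger dimension.
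\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex polytope $P$ of the projective sphere $\mathbb{S}^d$, equipped with a projective reflection in each facet, is a \emph{Coxeter polytope} when the images of its interior under the group $\Gamma_P$ generated by these reflections are pairwise disjoint. By Vinberg \cite{Vin71}, the images of $P$ then tile a convex set, and the quotient of the interior of this set by $\Gamma_P$ is a convex real projective orbifold. The combinatorial type of $P$ together with its dihedral angles is a \emph{labeled polytope} $\GG$. The Coxeter polytopes realizing $\GG$, up to projective equivalence, form the \emph{deformation space} $\C(\GG)$.

\medskip

This paper is about the topology of $\C(\GG)$ when $\GG$ is a \emph{truncation polytope}, i.e.\ when it is built from a simplex by cutting off one vertex at a time. \emph{Throughout, $d\geq4$ and no dihedral angle is zero.} (A zero angle gives $\C(\GG)$ a boundary, even for a simplex.) The angle between two adjacent facets $s,t$ is written $\pi/m_{st}$, and we call $m_{st}$ its \emph{label}. Setting $m_{st}=\infty$ for non-adjacent facets defines a Coxeter group and a Coxeter diagram. We call $\GG$, or a set of its facets, \emph{irreducible}, \emph{spherical} or \emph{large} when the corresponding Coxeter group is so. We denote by $e_+(\GG)$ the number of ridges with label at least $3$, and we put
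$$b(\GG)=e_+(\GG)-d.$$

\subsection{The $2$-perfect case}

A labeled polytope is \emph{$m$-perfect} if the facets containing any given face of dimension $m-1$ form a spherical set. Extending work of Marquis \cite{Mar10} in dimension $3$, Choi--Lee--Marquis \cite[Th.~A]{CLM22} proved the following. If $\GG$ is an irreducible, large, $2$-perfect labeled truncation polytope and $\C(\GG)\neq\varnothing$, then $d\leq9$, the space $\C(\GG)$ is a finite disjoint union of open cells of dimension $b(\GG)$, and it is connected exactly when $\GG$ has a hyperbolic realization. Their proof cuts $\GG$ into truncated simplices and uses the classification of $2$-perfect simplices. Both steps require $2$-perfectness.

\medskip

Later work on truncation polytopes keeps this hypothesis. Ko \cite{Ko26} studies integral representations. Choi--Seo \cite{CS26} compute the dimension of character varieties of reflection representations, and show by an example that their formula needs $2$-perfectness; in their setting the combinatorial type of the chamber may vary, whereas here it is fixed. For other polytopes of dimension $3$, see Choi \cite{Cho06}, Choi--Park \cite{CP25} and Seo \cite{Seo26}. Deformation spaces that are not unions of cells were found in \cite{CL15,CLM20}, for polytopes that are not truncation polytopes.

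\medskip

It is therefore natural to ask whether the cell decomposition holds for every irreducible labeled truncation polytope. We extend it to all dimensions under a weaker hypothesis, and we show that the answer in general is no.

\subsection{Cell decomposition in every dimension}\label{subsec:tame}

A \emph{truncation sequence} of $\GG$ is a sequence $\GG_0,\dotsc,\GG_k=\GG$ in which $\GG_0$ is a simplex and $\GG_j$ comes from $\GG_{j-1}$ by replacing a vertex with a new facet $v_j$. Each $\GG_j$ inherits its labels from $\GG$. Let $\delta_j$ be the set of the $d$ facets containing the truncated vertex. The sets $\delta_j$ are the \emph{prismatic circuits} of $\GG$. If $k\geq1$, we also put $\delta_0=\delta_1$ and denote by $v_0$ the facet of $\GG_0$ not in $\delta_1$.

For each prismatic circuit $\delta$, exactly two other facets are adjacent to all members of $\delta$. We call them the \emph{caps} of $\delta$. We say that $\delta$ is \emph{perfect} if its proper subsets are spherical. Let $\A(\GG)$ be the collection of sets of facets which are of type $\tilde A$ and occur as a component of the Coxeter diagram of some prismatic circuit. Finally, let $v^\perp=\{t\mid m_{vt}=2\}$.

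\begin{de}\label{def:tame}
A labeled truncation polytope $\GG$ is \emph{tame} if it has a truncation sequence such that, for each $j\geq0$ for which $\delta_j$ is not perfect:
\begin{enumerate}
\item[(T1)] if $j\geq2$, then $\delta_j\cap v_j^\perp$ is spherical;
\item[(T2)] no $T\in\A(\GG)$ satisfies $v_j\in T\subset\delta_j\cup\{v_j\}$.
\end{enumerate}
\end{de}

\begin{mainthm}\label{thm:A}
Let $\GG$ be an irreducible, tame labeled truncation polytope. Then:
\begin{itemize}
\item $\C(\GG)$ is nonempty if and only if, for each prismatic circuit $\delta$ with caps $u,v$, every component of $\delta$ is large or of type $\tilde A$, and $\delta\cap u^\perp\cap v^\perp$ is spherical;
\item in that case, $\C(\GG)$ is homeomorphic to the complement in $\R^{b(\GG)}$ of a family of linear hyperplanes indexed by $\A(\GG)$.
\end{itemize}
In particular, a nonempty $\C(\GG)$ is a finite disjoint union of open cells of dimension $b(\GG)$, and it is connected if and only if $\A(\GG)=\varnothing$.
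\end{mainthm}

\begin{rem}\label{rem:examples}
A labeled truncation polytope $\GG$ is tame in each of the following cases:
\begin{enumerate}
\item $\GG$ is $2$-perfect, since all its prismatic circuits are then perfect;
\item $\GG$ has at most $d+2$ facets;
\item $\A(\GG)=\varnothing$ and each truncation creates at most two right angles.
\end{enumerate}
By (1), Theorem \ref{thm:A} contains the cell decomposition of \cite{CLM22}. By (3), every truncation polytope, of any dimension and with any labels $\geq3$, has $\C(\GG)\simeq\R^{b(\GG)}$, where $\simeq$ denotes homeomorphism.
\end{rem}

\begin{rem}
A hyperbolic Coxeter polytope has a symmetric Cartan matrix, which forces $\A(\GG)=\varnothing$ by Proposition \ref{prop:necessary}. So if an irreducible, tame $\GG$ is hyperbolizable, then $\C(\GG)$ is an open cell. The converse does not survive outside the $2$-perfect case: take an irreducible simplex whose cosine matrix has two negative eigenvalues.
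\end{rem}

The dimension formula also holds for many polytopes that are not tame.

\begin{mainthm}\label{thm:B}
Let $\GG$ be an irreducible labeled truncation polytope with $\C(\GG)\neq\varnothing$. If $d\leq5$, or if $\GG$ is $4$-perfect, then $\C(\GG)$ is a smooth manifold of dimension $b(\GG)$.
\end{mainthm}

\subsection{Truncation polytopes that are not tame}

One more facet than in Remark \ref{rem:examples}(2) is enough to remove every restriction on the homotopy type.

\begin{mainthm}\label{thm:C}
For every nonempty finite simplicial complex $K$, one can construct an integer $d$ and an irreducible, large labeled truncation $d$-polytope $\GG_K$, with $d+3$ facets and labels in $\{2,3,4,6\}$, such that $\C(\GG_K)$ is homotopy equivalent to $K$.
\end{mainthm}

This statement is in the spirit of Mn\"ev's universality theorem \cite{Mne88}, which the proof does not use. It implies that no checkable condition characterizes the polytopes for which the cell decomposition holds.

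\begin{cor}\label{cor:undecidable}
No algorithm decides, given an irreducible, large labeled truncation $d$-polytope $\GG$ with $d+3$ facets, whether the components of $\C(\GG)$ are open cells. Here $d$ is part of the input.
\end{cor}

The next theorem shows that items (1) and (3) of Remark \ref{rem:examples} are sharp as well: ``$2$-perfect'' cannot be replaced by ``$3$-perfect'', nor ``two right angles'' by ``three''.

\begin{mainthm}\label{thm:D}
For every $d\geq4$ there is an irreducible, large labeled truncation $d$-polytope $\GG$ such that a component of $\C(\GG)$ is not simply connected. It has $d+4$ facets, $\A(\GG)=\varnothing$, and each truncation creates three right angles. For $d=4$ it is $3$-perfect.
\end{mainthm}

Smoothness and the dimension formula also fail in general.

\begin{mainthm}\label{thm:E}
For every $k\geq1$ there is an irreducible, large labeled truncation polytope $\GG$ of dimension $d=8k+4$ such that $\C(\GG)$ is not a topological manifold and contains a manifold of dimension $b(\GG)+k$.
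\end{mainthm}

\begin{rem}
We leave two questions open. The least dimension in which $\C(\GG)$ can be singular lies between $6$ and $12$, and we do not determine it. Nor do we decide whether $\C(\GG)$ is a cell for every irreducible, hyperbolizable truncation polytope.
\end{rem}

\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects facts on Cartan matrices and convex sets. Section \ref{sec:trunc} describes the effect of one truncation. In Section \ref{sec:tame} we prove Theorem \ref{thm:A} by adding the facets one at a time: at each step, the possible new facets form a nonempty convex set. Section \ref{sec:smooth} gives Theorem \ref{thm:B}. Sections \ref{sec:univ}, \ref{sec:small} and \ref{sec:sing} contain the constructions for Theorems \ref{thm:C}, \ref{thm:D} and \ref{thm:E} respectively.

\section{Preliminary}\label{sec:prelim}

Inequalities between vectors or matrices are meant entrywise, and $\R_+=(0,\infty)$.

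\subsection{Deformation space}\label{subsec:def}

Let $V=\R^{d+1}$ and let $S$ be the set of facets of $\GG$. A \emph{realization} of $\GG$ is a family $(\alpha_s,b_s)_{s\in S}$ in $V^*\times V$ with two properties. First, the inequalities $\alpha_s\leq0$ define a polytope $P\subset\mathbb{S}^d$ of the combinatorial type of $\GG$, with $\alpha_s$ vanishing on the facet $s$. Second, the \emph{Cartan matrix} $A_{st}=\alpha_s(b_t)$ satisfies, for adjacent facets $s,t$,
\begin{equation}\label{eq:V}
A_{ss}=2,\qquad
\begin{cases}
A_{st}=A_{ts}=0&\text{if }m_{st}=2,\\
A_{st}<0\text{ and }A_{st}A_{ts}=4\cos^2(\pi/m_{st})&\text{if }m_{st}\geq3.
\end{cases}
\end{equation}

\begin{theorem}[Vinberg \cite{Vin71}; see also \cite{Ben09}]\label{thm:vinberg}
The reflections $\mathrm{Id}-\alpha_s\otimes b_s$ make $P$ a Coxeter polytope with dihedral angles $\pi/m_{st}$ if and only if \eqref{eq:V} holds. In that case $A_{st}<0$ for any two non-adjacent facets $s\neq t$.
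\end{theorem}

Thus $\C(\GG)$ is the quotient of the space of realizations by $\mathrm{GL}(V)$ and by the \emph{rescalings} $(\alpha_s,b_s)\mapsto(\lambda_s\alpha_s,\lambda_s^{-1}b_s)$, $\lambda_s>0$. The group that acts is $H=(\mathrm{GL}(V)\times\R_+^S)/\R_+$. Suppose that $\GG$ is irreducible. A realization can be normalized in a unique way by making $A$ symmetric on a fixed spanning tree of the Coxeter diagram, and then sending $d+1$ independent forms $\alpha_s$ to a fixed basis. The normalizing element of $H$ depends smoothly on $(\alpha_s,b_s)$. Hence the space of realizations is equivariantly the product $\C(\GG)\times H$.

\subsection{Cartan matrices}

Let $T$ be a set of pairwise adjacent facets and let $A_T$ be a $T\times T$ matrix satisfying \eqref{eq:V}. If the diagram of $T$ is a cycle $(t_i)_{i\in\Z/n\Z}$, its \emph{normalized cyclic product} is
$$R_T=\sum_i\log\big(A_{t_it_{i+1}}/A_{t_{i+1}t_i}\big).$$
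It is invariant under rescaling. The next statement combines the Perron--Frobenius theorem with \cite[Prop.~21--23]{Vin71}. The letter $c$ denotes a row vector.

\begin{theorem}[Vinberg]\label{thm:types}
Assume that the diagram of $T$ is connected.
\begin{enumerate}
\item If $T$ is spherical, then $A_T$ is invertible and $A_T^{-1}>0$. If $cA_T\geq0$ and $cA_T\neq0$ for some $c>0$, then $T$ is spherical.
\item The following are equivalent: $cA_T<0$ for some $c>0$; $cA_T\leq0$ and $cA_T\neq0$ for some $c>0$; $T$ is large, or $T$ is of type $\tilde A$ and $R_T\neq0$.
\end{enumerate}
\end{theorem}

We say that $A_T$ is of \emph{negative type} if every component of $T$ satisfies the conditions in (2).

\begin{lemma}\label{lem:negative}
Let $\delta$ be a prismatic circuit and let $A_\delta$ be of negative type.
\begin{enumerate}
\item If $Z\subset\delta$ is spherical, there is $c>0$ such that $cA_\delta$ is zero on $Z$ and negative on $\delta\sm Z$.
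\item If $\delta$ is perfect, then $A_\delta$ is invertible and $A_\delta^{-1}<0$.
\item If $A_\delta$ is singular, then $\delta$ contains two disjoint non-spherical subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c^0>0$ with $c^0A_\delta<0$.

(1) Add to $c^0$ the nonnegative vector $-(c^0A_\delta)_ZA_Z^{-1}$, supported on $Z$. This cancels the entries of $c^0A_\delta$ on $Z$ and does not increase the others.

(2) The diagram of $\delta$ is connected. For $t\in\delta$, let $x$ be the column vector with $x_t=1$ and $(A_\delta x)_s=0$ for $s\neq t$. It exists and is positive by Theorem \ref{thm:types}(1), applied to the components of $\delta\sm\{t\}$. Since $c^0A_\delta x<0$, we have $(A_\delta x)_t<0$. So $x/(A_\delta x)_t<0$ is the $t$-th column of $A_\delta^{-1}$.

(3) Let $A_\delta x=0$ with $x\neq0$. As $c^0A_\delta x=0$, the vector $x$ has entries of both signs. On $T=\{t\mid x_t>0\}$ we have $A_Tx_T\leq0$, so $T$ is not spherical by Theorem \ref{thm:types}(1). The same applies to $-x$.
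\end{proof}

\subsection{Open sets with convex fibers}

The following standard fact is used repeatedly.

\begin{lemma}\label{lem:convex}
Let $M$ be a metric space and let $U\subset M\times\R^n$ be an open set whose fibers over $M$ are convex. Then the image $M'$ of $U$ in $M$ is open, and $U\simeq M'\times\R^n$ by a homeomorphism commuting with the projections to $M'$.
\end{lemma}

\begin{proof}
The image is open, and a partition of unity gives a continuous section over it. After a translation we may assume that this section is zero. Let $\rho$ be the minimum of $1$ and of the distance to the complement of $U$. Put $\Phi(m,x)=\big(m,\,x\int_0^1\rho(m,tx)^{-1}dt\big)$. For a unit vector $e$, the map $\Phi$ sends $(m,re)$ to $(m,r'e)$, where $r'=\int_0^r\rho(m,te)^{-1}dt\geq r$. This function is continuous in $(m,e,r)$, strictly increasing in $r$, and tends to infinity at the end of the ray in $U$. So $\Phi$ is a homeomorphism onto $M'\times\R^n$.
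\end{proof}

\section{Truncation}\label{sec:trunc}

Fix a truncation sequence of $\GG$. A \emph{block} is the set of facets of $\GG_0$ or one of the sets $\delta_j\cup\{v_j\}$. By induction on $j$, every set of pairwise adjacent facets lies in a block. Moreover, the facets at a vertex lie in exactly one block, and a prismatic circuit lies in exactly two.

\begin{lemma}\label{lem:trunc}
Let $j\geq1$, $\delta=\delta_j$, $v=v_j$, and let $u$ be the other cap of $\delta$. A family $(\alpha_s)$ defines a polytope of type $\GG_j$ if and only if $(\alpha_s)_{s\neq v}$ defines a polytope $P'$ of type $\GG_{j-1}$ and $\alpha_v$ is positive at the vertex $\delta$ of $P'$ and negative at its other vertices. In that case
\begin{equation}\label{eq:relation}
\alpha_v=\sum_{t\in\delta}c_t\alpha_t-c_u\alpha_u\qquad\text{with }c_t>0,\ c_u>0.
\end{equation}
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $P$ be of type $\GG_j$. Its facet $v$ is a simplex, so the forms indexed by $\delta\cup\{v\}$ are a basis. Write any other $\alpha_s$ in this basis. It is negative at the vertices of the facet $v$, so its coefficients on $\delta$ are positive. Its coefficient on $v$ is negative, since otherwise the inequality $\alpha_s\leq0$ would be redundant. For $s=u$ this gives \eqref{eq:relation}. It also shows that all these forms are negative on the simplex $\Sigma=\{\alpha_v\geq0,\ \alpha_t\leq0\ (t\in\delta)\}$. Hence $P'=P\cup\Sigma$, and $P$ is obtained from $P'$ by cutting off the vertex $\delta$.
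\end{proof}

In particular, the forms indexed by a block are a basis of $V^*$.

\begin{rem}\label{rem:pole}
To extend a realization of $\GG_{j-1}$ to $\GG_j$, it is necessary and sufficient to choose $\alpha_v$ as in Lemma \ref{lem:trunc} with
\begin{equation}\label{eq:signs}
\alpha_v(b_t)=0\ \text{ for }t\in\delta\cap v^\perp,\qquad\alpha_v(b_t)<0\ \text{ for }t\in\delta\sm v^\perp.
\end{equation}
Indeed, \eqref{eq:V} then prescribes the values at $b_v$ of the forms indexed by $\delta\cup\{v\}$, so $b_v$ exists and is unique.
\end{rem}

\begin{prop}\label{prop:necessary}
Consider a realization of an irreducible labeled truncation polytope, and a prismatic circuit $\delta$ with caps $u,v$. Then $\delta\cap u^\perp\cap v^\perp$ is spherical and $A_\delta$ is of negative type. In particular, $R_T\neq0$ for each $T\in\A(\GG)$.
\end{prop}

\begin{proof}
The facets $u$ and $v$ are disjoint, so $\alpha_u+\alpha_v$ is negative on $P$. It therefore lies in the interior of the cone spanned by the $\alpha_s$, and $\alpha_u+\alpha_v=\sum_{s\in S}a_s\alpha_s$ with all $a_s>0$. Let $T$ be a component of $\delta\cap u^\perp\cap v^\perp$. Evaluating at $b_t$ for $t\in T$ gives
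$$(a_TA_T)_t=-\sum_{s\notin T}a_sA_{st}\geq0.$$
By irreducibility these numbers are not all zero, so $T$ is spherical.

Now let $T$ be a component of $\delta$. By \eqref{eq:relation}, $(c_TA_T)_t=A_{vt}+c_uA_{ut}\leq0$ for $t\in T$. If all these numbers were zero, then $T\subset u^\perp\cap v^\perp$ would be spherical and $A_T$ would be invertible, a contradiction. Theorem \ref{thm:types}(2) concludes.
\end{proof}

\begin{lemma}\label{lem:once}
Let $B$ be the set of facets of a simplex and let $U\subset B$. Suppose that $\GG$ is obtained by replacing, for each $u\in U$, the vertex opposite to $u$ with a facet $v_u$. Then $\C(\GG)$ is the quotient, by the rescalings indexed by $B$, of the space of matrices $A_B$ satisfying \eqref{eq:V} together with positive vectors $(c^u_s)_{s\in B\sm\{u\}}$, $u\in U$, such that:
\begin{itemize}
\item $c^u_wc^w_u>1$ for $u\neq w$ in $U$;
\item for $t\in B\sm\{u\}$, the number $\sum_{s\neq u}c^u_sA_{st}-A_{ut}$ is zero if $t\in v_u^\perp$ and negative otherwise.
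\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:trunc} we may rescale $\alpha_{v_u}$ to be $\sum_{s\neq u}c^u_s\alpha_s-\alpha_u$. Let $(e_s)$ be the basis dual to $(\alpha_s)_{s\in B}$. Such a form cuts off the vertex $-e_u$ alone if and only if $c^u>0$, and the new vertices are then $-(c^u_se_u+e_s)$. The form $\alpha_{v_w}$ is negative at all of them if and only if $c^u_wc^w_u>1$. The second item is \eqref{eq:signs}.
\end{proof}

\section{Deformation space of tame polytope}\label{sec:tame}

We now prove Theorem \ref{thm:A}. If $\GG$ is a simplex, then $\C(\GG)$ is the space of matrices satisfying \eqref{eq:V} that are symmetric on a spanning tree. The numbers $\log(A_{st}/A_{ts})$ on the $e_+(\GG)-d$ other edges are global coordinates.

\medskip

Assume that $\GG$ is not a simplex, and fix a sequence as in Definition \ref{def:tame}. The conditions in the first item of Theorem \ref{thm:A} are necessary by Proposition \ref{prop:necessary}. \emph{We assume them in the rest of this section.} Each component of $\delta_1$ is then joined in the diagram to $v_0$ or $v_1$, so $\GG_1$ is irreducible. So is each $\GG_j$ with $j\geq1$, because the two caps of a circuit are not adjacent.

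Let $\A_j$ be the set of those $T\in\A(\GG)$ that consist of facets of $\GG_j$, and put
$$\C_j=\{[P]\in\C(\GG_j)\mid R_T\neq0\text{ for all }T\in\A_j\}.$$
We shall prove the following by induction on $j\geq1$.
\begin{itemize}
\item[$(\ast_j)$] There are nonzero linear forms $\ell_T$ on $\R^{b(\GG_j)}$, for $T\in\A_j$, and a homeomorphism $\C_j\simeq\R^{b(\GG_j)}\sm\bigcup_T\ker\ell_T$ under which $R_T=\ell_T$.
\end{itemize}

\subsection{Cycles next to a perfect circuit}\label{subsec:cycles}

Let $\delta$ be a perfect circuit. Its diagram is connected and no proper subset contains a cycle, so it is a tree or a cycle. We normalize $A_\delta$ to be symmetric on all edges, except on one edge of maximal label when $\delta$ is a cycle. Let $v$ be a cap of $\delta$, put $y_t=-A_{vt}$, and let $T\subset\delta\cup\{v\}$ be a set of type $\tilde A$ containing $v$. If $t,t'$ are the two neighbors of $v$ in $T$, then
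\begin{equation}\label{eq:RT}
\pm R_T=2\log y_t-2\log y_{t'}+\theta,
\end{equation}
where $\theta$ is the contribution of the path $T\sm\{v\}$. All labels on this path are $3$. Hence either $\theta=0$, or $\delta\in\A(\GG)$ and $\theta=\pm R_\delta$.

\subsection{The prism}

\begin{prop}\label{prop:prism}
The statement $(\ast_1)$ holds.
\end{prop}

\begin{proof}
Write $\delta=\delta_1$, $u=v_0$, $v=v_1$, $N_u=\delta\sm u^\perp$, $N_v=\delta\sm v^\perp$ and $N=N_u\cup N_v$. The set $Z=\delta\sm N$ is spherical, and $N$ meets each of the $r$ components of $\delta$. Rescale so that $\alpha_u+\alpha_v=\sum_{t\in\delta}c_t\alpha_t$. By Lemma \ref{lem:once}, a realization then amounts to the matrix $A_\delta$, the vector $c>0$, and the nonnegative vectors $y^u=(-A_{ut})_{t\in\delta}$ and $y^v=(-A_{vt})_{t\in\delta}$, with supports $N_u$ and $N_v$, subject to
\begin{equation}\label{eq:prism}
y^u+y^v=-cA_\delta.
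\end{equation}
Make $A_\delta$ symmetric on a spanning forest. The numbers $\log(A_{st}/A_{ts})$ on the other edges parametrize $A_\delta$ by $\R^h$, where $h=e_\delta-d+r$ and $e_\delta$ is the number of edges of the diagram of $\delta$. For $T\in\A_1$ contained in $\delta$, the function $R_T$ is a nonzero linear form on $\R^h$. Let $M\subset\R^h$ be the set where none of these forms vanishes. On $M$, the matrix $A_\delta$ is of negative type.

\medskip

Suppose that $\delta$ is not perfect. By (T2), every $T\in\A_1$ lies in $\delta$. Use the remaining rescalings to impose $\sum_{t\in T\cap N}c_t=1$ on each component $T$ of $\delta$. The equations \eqref{eq:prism} indexed by $Z$ express $c_Z$ linearly in terms of $c_N$. So we may take as free coordinates the normalized vector $c_N$ and the numbers $y^u_t$ for $t\in N_u\cap N_v$. There are $|N_u|+|N_v|-r$ of them. For fixed $A_\delta$ the remaining conditions are strict affine inequalities, and they have a solution by Lemma \ref{lem:negative}(1). Lemma \ref{lem:convex} gives $\C_1\simeq M\times\R^{|N_u|+|N_v|-r}$. This is $(\ast_1)$, since $h+|N_u|+|N_v|-r=b(\GG_1)$.

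\medskip

Suppose that $\delta$ is perfect, so that $r=1$, and choose the forest as in Section \ref{subsec:cycles}. By Lemma \ref{lem:negative}(2), the vector $c=-(y^u+y^v)A_\delta^{-1}$ is positive for all $y^u,y^v$. The fiber over a point of $M$ is thus the vector space of all $(\log y^u,\log y^v)\in\R^{N_u}\times\R^{N_v}$ modulo constants. By \eqref{eq:RT}, the remaining functions $R_T$ are nonzero linear forms in these coordinates.
\end{proof}

\subsection{Adding a facet}

\begin{prop}\label{prop:step}
For $j\geq2$, the statement $(\ast_{j-1})$ implies $(\ast_j)$.
\end{prop}

\begin{proof}
Write $\delta=\delta_j$, $v=v_j$, $Z=\delta\cap v^\perp$ and $N=\delta\sm Z$, and let $u$ be the other cap. Then $b(\GG_j)=b(\GG_{j-1})+|N|$. For each point of $\C_{j-1}$ choose, continuously, a realization $P'$. The matrix $A_\delta$ is of negative type. Let $p\in V$ represent the vertex $\delta$ of $P'$, with $\alpha_u(p)=-1$. By Section \ref{subsec:def} and Remark \ref{rem:pole}, the preimage $E$ of $\C_{j-1}$ in $\C(\GG_j)$ is the space of pairs $([P'],\alpha)$ where $\alpha\in V^*$ satisfies \eqref{eq:signs}, $\alpha(p)=1$, and $\alpha$ is negative at the other vertices of $P'$. Each $T\in\A_j\sm\A_{j-1}$ satisfies $v\in T\subset\delta\cup\{v\}$.

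\medskip

Suppose that $\delta$ is not perfect. Then $Z$ is spherical by (T1), and $E=\C_j$ by (T2). Write $\alpha=\sum_{t\in\delta}c_t\alpha_t-\alpha_u$. As $A_Z$ is invertible, the equations in \eqref{eq:signs} express $c_Z$ as an affine function of $c_N$, and the other conditions are strict affine inequalities in $c_N$. To solve them, take $c'$ as in Lemma \ref{lem:negative}(1). The form $\sum c'_t\alpha_t$ vanishes at $p$ and at $b_t$ for $t\in Z$. It is negative at the other vertices and at $b_t$ for $t\in N$. Adding a large multiple of it to any solution of the equations gives a point of $E$. By Lemma \ref{lem:convex}, $\C_j\simeq\C_{j-1}\times\R^N$ over $\C_{j-1}$.

\medskip

Suppose that $\delta$ is perfect, and normalize $A_\delta$ as in Section \ref{subsec:cycles}. Since $A_\delta$ is invertible, the vectors $p$ and $b_t$ $(t\in\delta)$ form a basis. Given $y\geq0$ with support $N$, define $\alpha$ by $\alpha(p)=1$ and $\alpha(b_t)=-y_t$. We claim that $\alpha$ is negative at all other vertices of $P'$.

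For $t\in\delta$, let $p_t$ be the other end of the edge $\delta\sm\{t\}$, and let $w\notin\delta$ be the remaining facet through $p_t$. Consider
$$q_t=-\sum_{s\in\delta}(A_\delta^{-1})_{st}\,b_s.$$
By Lemma \ref{lem:negative}(2), this is a combination of the $b_s$ with positive coefficients. We have $\alpha_t(q_t)=-1$ and $\alpha_s(q_t)=0$ for $s\in\delta\sm\{t\}$, while $\alpha_s(q_t)\leq0$ for $s\notin\delta$ by Theorem \ref{thm:vinberg}. So $q_t$ lies on the edge: $q_t=\lambda p+\mu p_t$ with $\lambda\geq0$ and $\mu>0$. Hence $\mu\alpha(p_t)=\alpha(q_t)-\lambda\leq0$.

If equality held, then $N=\varnothing$ and $\alpha_w(q_t)=0$. The facet $w$ would be orthogonal to all of $\delta$, so $w=u$ and $\delta\subset u^\perp\cap v^\perp$, which is excluded. Thus $\alpha$ is negative at all neighbors of $p$. In an affine chart, $p$ is then the unique maximum of $\alpha$ on $P'$, and every vertex is joined to $p$ by an edge path along which $\alpha$ increases. The claim follows.

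Therefore $\log y$ identifies $E$ with $\C_{j-1}\times\R^N$, and \eqref{eq:RT} gives $(\ast_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Propositions \ref{prop:prism} and \ref{prop:step} give $(\ast_k)$, and $\C_k=\C(\GG)$ by Proposition \ref{prop:necessary}. The complement of finitely many hyperplanes is nonempty, and its components are finitely many open convex sets.
\end{proof}

\section{Smoothness of deformation space}\label{sec:smooth}

Here we solve the equations \eqref{eq:V} one facet at a time. The use of such an ordering goes back to Choi \cite{Cho06} and Choi--Lee \cite{CL15}, and Choi--Seo \cite{CS26} apply it to $2$-perfect truncation polytopes. What replaces $2$-perfectness for us is Proposition \ref{prop:necessary} together with Lemma \ref{lem:negative}(3).

\medskip

Order the facets $s_1,\dotsc,s_n$ by listing $\delta_1$ first and then $v_0,v_1,\dotsc,v_k$. Let $L_i$ be the set of earlier facets adjacent to $s_i$, and put $Z_i=L_i\cap s_i^\perp$. Fix a realization $P$. Since $P$ is simple, every nearby solution of the equations in \eqref{eq:V} is a realization. Let $D_i$ be the set of nearby solutions of the equations involving only $s_1,\dotsc,s_i$.

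To extend a point of $D_{i-1}$, we choose $\alpha_{s_i}$ in the annihilator of $(b_t)_{t\in Z_i}$. We then choose $b_{s_i}$ subject to $|L_i|+1$ affine equations, which are independent because $L_i\cup\{s_i\}$ lies in a block. This proves:

\begin{lemma}\label{lem:count}
Let $M\subset D_{i-1}$ be a smooth manifold along which $(b_t)_{t\in Z_i}$ has constant rank $\rho_i$. Then the preimage of $M$ in $D_i$ is a smooth manifold of dimension $\dim M+2d+1-\rho_i-|L_i|$.
\end{lemma}

\begin{cor}\label{cor:smooth}
If $(b_t)_{t\in Z_i}$ is linearly independent at $P$ for every $i$, then $\C(\GG)$ is a smooth manifold of dimension $b(\GG)$ near $[P]$.
\end{cor}

\begin{proof}
The number of ridges is $e=\sum|L_i|=nd-d(d+1)/2$, and $\sum|Z_i|=e-e_+(\GG)$. So $D_n$ is a manifold of dimension $n(2d+1)-2e+e_+(\GG)$. Subtracting $\dim H=(d+1)^2+n-1$ leaves $e_+(\GG)-d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
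Simplices are covered by Theorem \ref{thm:A}. Otherwise let $\delta$ be a prismatic circuit. A non-spherical subset of $\delta$ has at least $3$ elements. If $\GG$ is $4$-perfect, it has at least $d-2$ elements, because the facets in a proper subset of $\delta$ meet in a face. Under either hypothesis, $\delta$ cannot contain two disjoint non-spherical subsets. By Proposition \ref{prop:necessary} and Lemma \ref{lem:negative}(3), $A_\delta$ is invertible, so $(b_t)_{t\in\delta}$ is independent. Each $Z_i$ lies in a prismatic circuit, and Corollary \ref{cor:smooth} applies.
\end{proof}

\section{Universality with $d+3$ facets}\label{sec:univ}

\subsection{A simplex truncated twice}

Let $Q$ be a connected Coxeter diagram with finite labels, with nodes partitioned as $Y\sqcup O_1\sqcup O_2$, such that every edge joins $Y$ to $O_1\cup O_2$. For a matrix $A$ on $Q$ satisfying \eqref{eq:V}, define two $Y\times Y$ matrices
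$$M_i=2\,\mathrm{Id}-\tfrac12A_{YO_i}A_{O_iY}\qquad(i=1,2),$$
where $A_{YO_i}$ and $A_{O_iY}$ are submatrices of $A$. An \emph{obstruction} for $A$ is a nonzero column vector $p\geq0$ with $M_1p\leq0$ and $M_2p\leq0$. Let $X(Q)$ be the set of matrices $A$ without obstruction, up to rescaling.

\medskip

We attach to $Q$ a labeled polytope. Let $F$ be a triangle with all labels $4$. Consider the simplex with facets $B=Q\sqcup F\sqcup\{u_1,u_2\}$, in which each $u_i$ has label $3$ with every node of $Y\cup F$, and all labels not yet specified are $2$. Replace the vertex opposite to $u_i$ with a facet $v_i$, which has label $2$ with the facets in $Y\cup O_i$ and label $3$ with its other neighbors. The result $\GG(Q)$ is irreducible and large, and it has $d+3$ facets.

\begin{prop}\label{prop:reduction}
The set $X(Q)$ is open, and $\C(\GG(Q))\simeq X(Q)\times\R^\ell$ for some $\ell\geq6$.
\end{prop}

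\begin{proof}
We use Lemma \ref{lem:once}. Write $c^i=c^{u_i}$, $i'=3-i$ and $\gamma_i=c^i_{u_{i'}}$. Put $y^i=(-A_{u_it})_{t\in Y}$, and $f^i_t=\sum_{s\in Q}c^i_sA_{st}$ for $t\in Q$. Fix the rescalings by normalizing $A$ on spanning trees of $Q$ and of $F\cup\{u_1,u_2\}$, and by imposing $c^1_{t_0}=1$ for one $t_0\in Y$. Apart from the positivity of $c^i$ and $y^i$, the conditions are $\gamma_1\gamma_2>1$,
\begin{equation}\label{eq:rows}
f^i_Y=\gamma_iy^{i'}-y^i,\qquad f^i_{O_i}=0,\qquad f^i_{O_{i'}}<0,
\end{equation}
and strict inequalities indexed by $t\in F\cup\{u_{i'}\}$. We forget the variables in groups, applying Lemma \ref{lem:convex} each time.

The six variables $c^i_F$ occur only in the last inequalities. These are affine in $c^i_F$, and they hold when $c^i_F$ is a large multiple of $(1,1,1)$. So we may forget $c^i_F$ and these inequalities. The normalized entries of $A$ on $F\cup\{u_1,u_2\}$ are then unconstrained, and we forget them too.

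The first equations in \eqref{eq:rows} determine $y^1$ and $y^2$:
$$(\gamma_1\gamma_2-1)y^1=f^1_Y+\gamma_1f^2_Y,\qquad(\gamma_1\gamma_2-1)y^2=\gamma_2f^1_Y+f^2_Y.$$
Both right-hand sides must be positive. If the first one is, then the $\gamma_2>1/\gamma_1$ for which the second one is positive form an interval, which contains all values close to $1/\gamma_1$. So we forget $\gamma_2$.

The equations $f^i_{O_i}=0$ give $c^i_{O_i}=-\frac12c^i_YA_{YO_i}>0$, and then
$$f^i_Y=c^i_YM_i+c^i_{O_{i'}}A_{O_{i'}Y}.$$
For fixed $A$ and $\gamma_1$, the remaining conditions are strict linear inequalities in the positive vectors $c^i_Y$ and $c^i_{O_{i'}}$. The last term above is nonpositive. When $c^i_{O_{i'}}$ is small, this term is small and $f^i_{O_{i'}}<0$. So a solution exists if and only if $c^1_YM_1+\gamma_1c^2_YM_2>0$ for some positive $c^1_Y,c^2_Y$. This condition does not depend on $\gamma_1$. By Ville's theorem of the alternative (for a real matrix $M$, either $cM>0$ for some $c>0$, or $Mp\leq0$ for some nonzero $p\geq0$, but not both), it says that $A$ has no obstruction. Forgetting $c$ and then $\gamma_1$ completes the proof.
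\end{proof}

\subsection{The diagram of a complex}

After passing to a barycentric subdivision, and replacing a point by a segment if needed, we may assume that $K$ is a flag complex on the vertices $1,\dotsc,n$ which is not a simplex. Let $e_1,\dotsc,e_m$ be the pairs of vertices that are \emph{not} edges of $K$. Put
$$Y=\{t_{a,j}\mid1\leq a\leq n,\ 1\leq j\leq2m\}\cup\{s_1,\dotsc,s_m\}.$$
Draw an arrow $t_{a,j}\to t_{a,j+1}$ for each $a$ and each $j<2m$. For $e_k=\{a<a'\}$, draw the arrows $t_{a,2k-1}\to s_k$ and $t_{a',2k}\to s_k$, and call the second one the \emph{$k$-th special arrow}.

The diagram $Q_K$ is obtained by replacing each arrow $t\to t'$ with a path
$$t\edge{3}o\edge{6}t'$$
through a new node $o$, and by adding one more path
$$o_0\edge{4}t_{1,1}\edge{3}o_1\edge{3}t_{2,1}\edge{3}\cdots\edge{3}o_{n-1}\edge{3}t_{n,1}\edge{4}o_n.$$
The node on an arrow leaving $t_{a,j}$ belongs to $O_1$ if $j$ is odd and to $O_2$ if $j$ is even. The nodes $o_0,\dotsc,o_n$ belong to $O_2$. We set $\GG_K=\GG(Q_K)$.

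\medskip

Deleting the edges of label $6$ on the special arrows leaves a tree. Hence each $A$ is equivalent to exactly one matrix of the following form, with $x\in\R^m$. For $t\in Y$ joined to $o$, we have $A_{to}=-1$ and $A_{ot}=-1,-2,-3$ according as the label is $3,4,6$, except that
$$A_{s_ko}=-e^{-x_k},\qquad A_{os_k}=-3e^{x_k}$$
on the $k$-th special arrow. Thus $X(Q_K)\subset\R^m$.

For $t=t_{a,j}$, let $\nu_t\in\{0,1,2\}$ be the number of arrows leaving $t$, and put $w_t=3/(4-\nu_t)$. Note that $w_t\geq1$ when $\nu_t\geq1$. For $e_k=\{a<a'\}$, put $x_{a,k}=-x_k$ and $x_{a',k}=x_k$. For any $a\in e_k$, let $W_{a,k}\geq1$ be the product of the $w_t$ along the chain from $t_{a,1}$ to the tail of its arrow to $s_k$, both included. Define the convex functions
$$r_a(x)=\sum_{k\,:\,a\in e_k}W_{a,k}\,e^{x_{a,k}}\qquad(1\leq a\leq n).$$

\begin{lemma}\label{lem:obstruction}
The matrix $A$ has an obstruction if and only if $r_a(x)\geq1$ for all $a$.
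\end{lemma}

\begin{proof}
Given $p\geq0$ on $Y$, put $p_o=-\frac12\sum_tA_{ot}p_t$. Then $(M_ip)_t=2p_t+\sum_{o\in O_i}A_{to}p_o$. Let $p(t\to t')$ be $e^{x_k}p_{s_k}$ for the $k$-th special arrow, and $p_{t'}$ for any other arrow. The node $o$ on an arrow satisfies $2p_o=p_t+3p(t\to t')$.

At the head of an arrow with $o\in O_i$, the node $o$ is the only neighbor in $O_i$. At $t_{a,j}$, the nodes on the outgoing arrows are exactly the neighbors in $O_i$ for $i\equiv j\pmod2$. The corresponding inequalities $(M_ip)_\bullet\leq0$ therefore read
\begin{equation}\label{eq:arrows}
p(t\to t')\leq p_t\ \text{ for each arrow},\qquad p_t\leq w_t\sum_{t\to t'}p(t\to t')\ \text{ for each }t=t_{a,j}.
\end{equation}
The remaining inequalities concern $z_a=p_{t_{a,1}}$. They read $2z_a\leq z_{a-1}+z_{a+1}$, where $z_0=z_1$ and $z_{n+1}=z_n$. By the maximum principle, they say that $z_1=\dots=z_n$.

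\medskip

Let $p$ be an obstruction. By \eqref{eq:arrows} the common value of the $z_a$ is nonzero, so we may take it to be $1$. Then $p_{s_k}\leq1$ and $e^{x_k}p_{s_k}\leq1$. It follows that, for both $a\in e_k$, the arrow from the $a$-th chain to $s_k$ has value at most $e^{x_{a,k}}$. Iterating the second inequality of \eqref{eq:arrows} along the $a$-th chain gives $1\leq r_a(x)$.

Conversely, suppose that all $r_a(x)\geq1$. Put $p_{s_k}=\min(1,e^{-x_k})$, so that the arrow from the $a$-th chain to $s_k$ has value $\min(1,e^{x_{a,k}})$. For $t=t_{a,j}$, define by descending induction on $j$
$$p_t=\min\Big(1,\ w_t\sum_{t\to t'}p(t\to t')\Big).$$
Since $w_t\geq1$ whenever the sum is nonempty, \eqref{eq:arrows} holds. For $w\geq1$ and $\xi_i\geq0$ we have $\min(1,w\sum\min(1,\xi_i))=\min(1,w\sum\xi_i)$. Hence $z_a=\min(1,r_a(x))=1$ for all $a$, and $p$ is an obstruction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
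By Lemma \ref{lem:obstruction}, $X(Q_K)$ is the union of the open convex sets $X_a=\{r_a<1\}$. If $e_k=\{a,a'\}$, then $x_{a,k}<0$ on $X_a$ and $x_{a',k}=-x_{a,k}<0$ on $X_{a'}$, so these two sets are disjoint. If $\sigma$ is a simplex of $K$, then no $e_k$ lies in $\sigma$. So all the $x_{a,k}$ with $a\in\sigma$ can be sent to $-\infty$ simultaneously, and $\bigcap_{a\in\sigma}X_a\neq\varnothing$. As $K$ is flag, the nerve of the cover $(X_a)$ is $K$. By the nerve theorem, $X(Q_K)$ is homotopy equivalent to $K$, and Proposition \ref{prop:reduction} concludes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:undecidable}]
By Stallings \cite{Sta62}, a product of two contractible open piecewise linear manifolds of positive dimension is homeomorphic to a Euclidean space when its dimension is at least $5$. So, for connected $K$, the space $\C(\GG_K)\simeq X(Q_K)\times\R^\ell$ is an open cell if and only if $K$ is contractible. The construction of $\GG_K$ is effective and connectedness is decidable. But by a theorem of Novikov, no algorithm decides whether a finite simplicial complex is contractible (see \cite[\S10]{VKF74} and the appendix of \cite{Tan16}).
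\end{proof}

\section{An example in each dimension $\geq4$}\label{sec:small}

Consider the simplex with facets $1,\dotsc,d+1$ and labels
$$m_{14}=m_{24}=m_{15}=m_{25}=8,\qquad m_{13}=m_{23}=m_{34}=3,\qquad m_{4w}=3\ \ (w\geq6),$$
all other labels being $2$. For $i=1,2,3$, replace the vertex opposite to $i$ with a facet $v_i$, where
$$v_1^\perp=\{2,4,5\},\qquad v_2^\perp=\{1,4,5\},\qquad v_3^\perp=\{1,2,4\}$$
and the other new labels are $3$. The resulting polytope $\GG$ is irreducible and large. Its three prismatic circuits are connected and large, so $\A(\GG)=\varnothing$. If $d=4$, its $2$-faces are ridges, so it is $3$-perfect.

Put $\beta=4\cos^2(\pi/8)=2+\sqrt2$, $\varepsilon=4-\beta$ and $\nu=\beta-\varepsilon=2\sqrt2$. For $(y_1,y_2)\in\R_+^2$ and $\{i,j\}=\{1,2\}$, define
$$E_i=\beta(2+y_j)+\varepsilon y_i,\qquad\tau_i=\frac{2\nu}{E_i},\qquad a_i=1+\frac2{y_i},$$
$$f_i=\nu(1-\tau_i)-\varepsilon\frac{E_j}{E_i}=\frac{(\nu\beta-\varepsilon^2)y_j-\varepsilon^2(2+y_i)}{E_i},\qquad g_i=\nu\,\frac{3\tau_i+a_i}{a_j}-\varepsilon\frac{E_j}{E_i}.$$
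Let $h_i=\max(f_i,g_i)$, and let $L\subset\R_+^2$ be the closed set where $h_1>0$, $h_2>0$ and $h_1h_2\geq\beta^2$.

\begin{lemma}\label{lem:plane}
We have $\C(\GG)\simeq(\R_+^2\sm L)\times\R^{3d-8}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:once}. Normalize $A_{14}=A_{24}=A_{34}=A_{25}=-1$ and $A_{w4}=-1$ for $w\geq6$. The matrix $A_B$ is then determined by $x=-A_{15}$, $y_1=-A_{31}$ and $y_2=-A_{32}$.

\medskip

For $p=c^3$ and $\sigma=\sum_{w\geq6}p_w$, the equations are
$$2p_1+y_1=\beta p_4+\beta p_5/x,\qquad2p_2+y_2=\beta p_4+\beta p_5,\qquad2p_4+1=p_1+p_2+\sigma,$$
and the inequalities are $2p_5<xp_1+p_2$ and $2p_w<p_4$. The equations give $p_1,p_2,p_4$ as affine functions of $p_5$ and the $p_w$. In particular
$$2\nu p_1=E_1-2\beta\sigma-\beta(\beta+\varepsilon/x)p_5,\qquad2\nu p_2=E_2-2\beta\sigma-\beta(\beta/x+\varepsilon)p_5.$$
So $p_i<1/\tau_i$ for $i=1,2$. When $p_5$ and the $p_w$ tend to $0$, we have $p_i\to1/\tau_i$ and $p_4\to(2+y_1+y_2)/\nu$, and all the inequalities on $p$ eventually hold.

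\medskip

For $q=c^1$ and $\sigma'=\sum_{w\geq6}q_w$, the equations are
$$2q_2=y_2q_3+\beta q_4+\beta q_5,\qquad2q_4+1=q_2+q_3+\sigma',\qquad2q_5+x=q_2,$$
and the inequalities are $2q_w<q_4$ and
\begin{equation}\label{eq:q}
q_4>0,\qquad q_5>0,\qquad2q_3+1/y_1<q_2/y_2+q_4.
\end{equation}
The equations give $\nu q_2=\beta(1+x-\sigma')-(\beta+2y_2)q_3$. Since $\beta>\nu$, the numbers $q_2,q_4,q_5$ are decreasing affine functions of $q_3$ and $\sigma'$. The conditions on $c^2$ are obtained by exchanging $1$ and $2$, replacing $x$ by $1/x$, and rescaling $c^2_5$.

It remains to impose $c^1_2c^2_1>1$, $c^1_3p_1>1$ and $c^2_3p_2>1$. The first is automatic, since $c^1_2>x$ and $c^2_1>1/x$. For fixed $(x,y_1,y_2)$, all these conditions define an open convex set in the $3d-9$ free variables $p_5,c^1_3,c^2_3$ and $c^i_w$ $(i\leq3,\ w\geq6)$.

\medskip

This set is nonempty if and only if \eqref{eq:q} holds at $q_3=\tau_1$, $\sigma'=0$, and likewise for $c^2$. Necessity follows from $q_3>1/p_1>\tau_1$ and monotonicity. For sufficiency, take $c^i_3$ slightly larger than $\tau_i$, and then the other free variables small.

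We have $\beta-(\beta+2y_2)\tau_1=\varepsilon E_2/E_1$. So at $q_3=\tau_1$, $\sigma'=0$ we get $\nu q_2=\beta x+\varepsilon E_2/E_1$. Then $q_5>0$ holds automatically, and the other two inequalities of \eqref{eq:q} read $q_2>1-\tau_1$ and $a_2q_2>3\tau_1+a_1$. Together they say $\beta x>h_1$. In the same way, $c^2$ gives $\beta/x>h_2$. The $x>0$ satisfying both form an open interval, which is empty exactly on $L$. We conclude by applying Lemma \ref{lem:convex} twice.
\end{proof}

\begin{lemma}\label{lem:compact}
The set $L$ is nonempty and compact.
\end{lemma}

\begin{proof}
At $(2,2)$ we have $a_i=2$ and $\tau_i=\nu/(\beta+4)$, so
$$g_i-\beta=\frac{12}{6+\sqrt2}-2(2-\sqrt2)>0.$$
Hence $(2,2)\in L$.

Suppose that a sequence in $L$ leaves every compact subset of $\R_+^2$. By symmetry we may assume that $y_1\leq y_2$ and that the sequence converges in $[0,\infty]^2$. Note that the $\tau_i$ are bounded and that $\varepsilon/\beta\leq E_1/E_2\leq\beta/\varepsilon$.

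If $y_1\to\infty$, then $\tau_i\to0$ and $a_i\to1$, so $\limsup h_i\leq\nu<\beta$ for $i=1,2$, a contradiction. Hence $y_1$ is bounded, and $y_1\to0$ or $y_2\to\infty$. In both cases $f_2<0$ eventually, and therefore $g_2>0$.

If $y_2\to\infty$, then $\tau_2\to0$, $a_2\to1$ and $E_1/E_2\to\beta/\varepsilon$, so $\limsup g_2\leq\nu-\beta<0$, a contradiction. Hence $y_1\to0$ and $a_1\to\infty$. Now $g_2>0$ forces $a_2\to\infty$, so $y_2\to0$ and $f_1<0$ eventually. But then
$$h_1h_2=g_1g_2<\nu^2\Big(1+\frac{3\tau_1}{a_1}\Big)\Big(1+\frac{3\tau_2}{a_2}\Big)\longrightarrow\nu^2<\beta^2,$$
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Identify $\R_+^2$ with the plane by logarithms. By Lemma \ref{lem:compact}, a large circle avoids $L$ and winds once around a point of $L$. So it is not contractible in $\R_+^2\sm L$, and Lemma \ref{lem:plane} concludes.
\end{proof}

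\section{Singular deformation spaces}\label{sec:sing}

Let $\kappa=O_1\sqcup\dots\sqcup O_k\sqcup F$ be the Coxeter diagram whose components are $k$ octagons $O_l=\Z/8\Z$ and a triangle $F$, with label $4$ on every edge. Then $|\kappa|=d-1$ for $d=8k+4$. Start from the simplex with facets $\kappa\cup\{u_0,u_1\}$. For $i=1,\dotsc,4$, replace the vertex $\kappa\cup\{u_i\}$ with a facet $u_{i+1}$. Put
$$(\tau_0,\dotsc,\tau_5)=(0,0,1,2,3,3).$$
The facet $u_i$ has label $3$ with $u_{i\pm1}$, with the nodes of $F$, and with the nodes $\tau_i$ and $\tau_i+4$ of each octagon. It has label $2$ with the other $6k$ nodes of the octagons. This defines an irreducible, large labeled truncation polytope $\GG$.

\medskip

For $h\in\R$, let $A^h$ be the matrix on $\Z/8\Z$ with $A^h_{ss}=2$, $A^h_{s,s\pm1}=-\sqrt2\,e^{\pm h}$ and other entries zero. Its eigenvalues are $2-\sqrt2(e^h\omega+e^{-h}\omega^{-1})$, where $\omega^8=1$. So $A^h$ is invertible for $h\neq0$, while $\ker A^0$ is spanned by $\cos(\pi s/4)$ and $\sin(\pi s/4)$. For every $h$, the matrix $A^h$ is invertible on $4$-periodic vectors.

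\begin{lemma}\label{lem:path}
For $h$ near $0$ there is a continuous family of realizations $P_h$ of $\GG$ such that $A_{O_l}=A^h$ for each $l$, the matrix $A_F$ is symmetric, and the linear relations among the $b_t$, $t\in\kappa$, are exactly the elements of $\ker A_\kappa$.
\end{lemma}

\begin{proof}
Take a basis $(\alpha_s)_{s\in\kappa},\varphi,\psi$ of $V^*$. For $t\in\kappa$, define $b_t$ by the prescribed matrix $A_\kappa$ and by $\varphi(b_t)=\psi(b_t)=0$. Let $\pi^h_j$ be the $4$-periodic row vector such that $\pi^h_jA^h$ equals $-2\sqrt2$ at $j$ and $j+4$, and $0$ elsewhere. It is continuous in $h$, and $\pi^0_j$ takes the values $0,1,\sqrt2,1$ at $j,j+1,j+2,j+3$. Put
$$(x_0,\dotsc,x_5)=(0,1,4,5,8,9),\qquad(\eta_0,\dotsc,\eta_5)=(5,3,1,1,3,5),$$
$$\alpha_{u_i}=\varphi+x_i\psi+\sum_{s\in\kappa}\xi_i(s)\alpha_s,$$
where $\xi_i=\eta_i\pi^h_{\tau_i}$ on each octagon and $\xi_i$ is a constant $\zeta_i>0$ on $F$. For $t\in\kappa$, the number $\alpha_{u_i}(b_t)$ is zero if $t\in u_i^\perp$ and negative otherwise.

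\medskip

These forms define a polytope of the required type provided that $x_i\mapsto\xi_i(s)$ is strictly convex for each $s$. Indeed, suppose that this is known up to $u_i$. The vertices are then $\kappa\cup\{u_0\}$, $\kappa\cup\{u_i\}$ and $(\kappa\sm\{s\})\cup\{u_j,u_{j+1}\}$ for $j<i$. The form $\alpha_{u_{i+1}}$ is negative at the first and positive at the second, since the $x_j$ increase. It is negative at the others by strict convexity. So Lemma \ref{lem:trunc} applies.

For $h=0$ and $s\equiv0,1\pmod4$, the sequences $\xi_i(s)$ are
$$(0,0,1,\sqrt2,3,5)\qquad\text{and}\qquad(5,3,0,1,3\sqrt2,5\sqrt2).$$
Their successive slopes are
$$0<\tfrac13<\sqrt2-1<\tfrac{3-\sqrt2}3<2\qquad\text{and}\qquad-2<-1<1<\tfrac{3\sqrt2-1}3<2\sqrt2.$$
For $s\equiv3,2$ we get the reversed sequences, and $x_{5-i}=9-x_i$. So strict convexity holds on the octagons.

\medskip

Still with $h=0$, we choose $\zeta_i$ and $b_{u_i}$ inductively. Take $\zeta_0=1$, and define $b_{u_0}$ by \eqref{eq:V} on $\kappa\cup\{u_0\}$ and by $\psi(b_{u_0})=0$. Suppose that $b_{u_i}$ is defined. As $\alpha_s(b_{u_i})<0$ for $s\in F$, a large $\zeta_{i+1}$ makes $\alpha_{u_{i+1}}(b_{u_i})$ negative and keeps $x_j\mapsto\zeta_j$ strictly convex. Remark \ref{rem:pole} then provides $b_{u_{i+1}}$. This gives $P_0$. All the inequalities used are strict, so the same $\zeta_i$ give $P_h$ for small $h$.
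\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Order the facets as in Section \ref{sec:smooth}, with $\kappa$ first. All the sets $Z_i$ lie in $\kappa$. For small $h\neq0$ the matrix $A_\kappa$ is invertible. By Corollary \ref{cor:smooth}, $\C(\GG)$ is a manifold of dimension $b(\GG)$ near $[P_h]$.

Now work near $P_0$. The space $D_{d-1}$ of solutions indexed by $\kappa$ is a manifold of the same dimension as near $P_h$. Indeed, it has as coordinates the forms $\alpha_s$, the matrix $A_\kappa$, and the numbers $\varphi(b_t),\psi(b_t)$. Let $M\subset D_{d-1}$ be the set where, for each $l$,
$$R_{O_l}=0\qquad\text{and}\qquad\sum_{t\in O_l}\lambda_tb_t=0\ \text{ for all }\lambda\in\ker A_{O_l}.$$
The first condition has codimension $1$ and makes $A_{O_l}$ equivalent to $A^0$. The second then consists of four independent linear equations on the numbers $\varphi(b_t),\psi(b_t)$. So $M$ is a submanifold of codimension $5k$, and it passes through $P_0$.

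Along $M$, the relations among the $b_t$, $t\in\kappa$, form the space $\bigoplus_l\ker A_{O_l}$. The vectors of $\ker A^0$ vanishing at $\tau_i$ and $\tau_i+4$ form a line, spanned by $\sin(\pi(s-\tau_i)/4)$. Thus, for each of the six facets $u_i$, the family $(b_t)_{t\in u_i^\perp}$ has rank $5k$ instead of $6k$. By Lemma \ref{lem:count}, the realizations lying over $M$ form a manifold whose dimension exceeds the count of Corollary \ref{cor:smooth} by $6k-5k=k$. The conditions defining $M$ are invariant under $H$, so $\C(\GG)$ contains a manifold of dimension $b(\GG)+k$ through $[P_0]$.

Every neighborhood of $[P_0]$ therefore contains a manifold of dimension $b(\GG)+k$, and also a nonempty open set which is a manifold of dimension $b(\GG)$. By invariance of domain, $\C(\GG)$ is not a manifold at $[P_0]$.
\end{proof}

\begin{thebibliography}{CLM22}

\bibitem[Ben09]{Ben09}
Yves Benoist.
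\newblock Five lectures on lattices in semisimple Lie groups.
\newblock In {\em G\'eom\'etries \`a courbure n\'egative ou nulle, groupes discrets et rigidit\'es}, volume 18 of {\em S\'emin. Congr.}, pages 117--176. Soc. Math. France, 2009.

\bibitem[Cho06]{Cho06}
Suhyoung Choi.
\newblock The deformation spaces of projective structures on 3-dimensional Coxeter orbifolds.
\newblock {\em Geom. Dedicata}, 119:69--90, 2006.

\bibitem[CL15]{CL15}
Suhyoung Choi and Gye-Seon Lee.
\newblock Projective deformations of weakly orderable hyperbolic Coxeter orbifolds.
\newblock {\em Geom. Topol.}, 19(4):1777--1828, 2015.

\bibitem[CLM20]{CLM20}
Suhyoung Choi, Gye-Seon Lee, and Ludovic Marquis.
\newblock Convex projective generalized Dehn filling.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 53(1):217--266, 2020.

\bibitem[CLM22]{CLM22}
Suhyoung Choi, Gye-Seon Lee, and Ludovic Marquis.
\newblock Deformation spaces of Coxeter truncation polytopes.
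\newblock {\em J. Lond. Math. Soc. (2)}, 106, 2022. arXiv:2108.11689.

\bibitem[CP25]{CP25}
Suhyoung Choi and Seungyeol Park.
\newblock The smoothness of the real projective deformation spaces of orderable Coxeter 3-polytopes.
\newblock Preprint, arXiv:2502.03770.

\bibitem[CS26]{CS26}
Suhyoung Choi and Yongho Seo.
\newblock Reflection character varieties in $\mathrm{SL}_\pm(n,\mathbb{R})$ for $2$-perfect labeled truncation polytopes.
\newblock Preprint, arXiv:2611.21700.

\bibitem[Ko26]{Ko26}
Sunghwan Ko.
\newblock Finiteness of integral representations on 2-perfect truncation polytopes.
\newblock Preprint, arXiv:2604.22243.

\bibitem[Mar10]{Mar10}
Ludovic Marquis.
\newblock Espace des modules de certains poly\`edres projectifs miroirs.
\newblock {\em Geom. Dedicata}, 147:47--86, 2010.

\bibitem[Mn\"e88]{Mne88}
Nikolai E. Mn\"ev.
\newblock The universality theorems on the classification problem of configuration varieties and convex polytopes varieties.
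\newblock In {\em Topology and geometry, Rohlin Seminar}, volume 1346 of {\em Lecture Notes in Math.}, pages 527--543. Springer, 1988.

\bibitem[Seo26]{Seo26}
Yongho Seo.
\newblock Projective deformation spaces of Coxeter cubes.
\newblock Preprint, arXiv:2612.00069.

\bibitem[Sta62]{Sta62}
John Stallings.
\newblock The piecewise-linear structure of Euclidean space.
\newblock {\em Proc. Cambridge Philos. Soc.}, 58:481--488, 1962.

\bibitem[Tan16]{Tan16}
Martin Tancer.
\newblock Recognition of collapsible complexes is NP-complete.
\newblock {\em Discrete Comput. Geom.}, 55:21--38, 2016. arXiv:1211.6254.

\bibitem[Vin71]{Vin71}
\`Ernest B. Vinberg.
\newblock Discrete linear groups that are generated by reflections.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 35:1072--1112, 1971.

\bibitem[VKF74]{VKF74}
I.~A. Volodin, V.~E. Kuznetsov, and A.~T. Fomenko.
\newblock The problem of discriminating algorithmically the standard three-dimensional sphere.
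\newblock {\em Russian Math. Surveys}, 29(5):71--172, 1974.

\end{thebibliography}

\end{document}
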